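\documentclass[12pt]{amsart}
\usepackage[margin=23mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pz}{\mathring{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Global asymptotics for heat kernels]{Global space--time asymptotics for heat kernels of integro-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time behaviour of the heat kernel $p_t(x)$ of a L\'evy operator in $\Rd$, with a relative error that tends to zero uniformly on the whole space. Let $K$ be the two-jump function under which Kaleta and Sztonyk obtained spatial asymptotics for bounded times. If $K(r)=o(r^{-2})$, then
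$$
p_t(x)\sim S_t(x)+t\,\nu_\ell*S_t(x),\qquad t\to\infty,\ \text{ uniformly in } x\in\Rd,
$$
where $\nu_\ell$ is a tail of the L\'evy density and $S_t$ is an explicit saddle-point kernel. The error bound is explicit, no regular variation or smoothness is assumed, and the exponent $2$ is sharp. The formula fails for relativistic stable and many tempered stable semigroups. For these, and for anisotropic exponential L\'evy densities with a regularly varying factor, we prove a second formula, built on a saddle point with a logarithmic barrier. It covers at once the Gaussian zone, the Cram\'er zone, the one-jump zone and all transitions between them. As applications we obtain global two-sided estimates with the exact exponent, and a multidimensional form of Nagaev's theorem on stretched-exponential tails.

\bigskip
\noindent
2020 {\it MS Classification}: Primary 60J35, 35K08, 47D03; Secondary 60G51, 60F10, 60E07.
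\end{abstract}

\maketitle

\section{Introduction and statement of results}

A nonlocal evolution equation with a rapidly decaying jump kernel shows two kinds of behaviour. For large times its solutions spread like those of the heat equation. At a fixed time, their decay at infinity is often dictated by a single long jump. Most of space--time lies between these two regimes, and the aim of this paper is to describe the heat kernel there without leaving gaps.

Let $d\ge1$ and $b\in\Rd$, let $A$ be a symmetric nonnegative definite matrix, and let $\nu$ be a L\'evy measure. We consider the convolution semigroup $\{P_t\}$ with $\int e^{iu\cdot y}P_t(dy)=e^{-t\psi(u)}$, where
$$
\psi(u)=-ib\cdot u+u\cdot Au+\int\big(1-e^{iu\cdot y}+iu\cdot y\,\1_{B(0,1)}(y)\big)\,\nu(dy).
$$
The density $p_t$ of $P_t$ is the heat kernel of the integro-differential operator with symbol $-\psi$.

Asymptotics of $p_t$ are classical for stable semigroups \cite{BG,Dz}, and are known for unimodal semigroups with regularly varying symbols \cite{CGT}. For exponential and stretched-exponential jump kernels, Chen, Kim and Kumagai \cite{CKK} proved two-sided estimates for all times, with different constants in the exponents on the two sides. For light tails on the line, Knopova and Kulik \cite{KK} obtained exact results by the saddle-point method.

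Our starting point is the work of Kaleta and Sztonyk \cite{KS}; see also \cite{KP}. They assume that the function $K$ in \eqref{eq:K} below tends to zero, and that $\nu(r\theta-y)/\nu(r\theta)\to e^{\kappa\theta\cdot y}$ as $r\to\infty$. They prove that
\begin{equation}\label{eq:KS}
p_t(r\theta)\sim t\,\nu(r\theta)\int e^{\kappa\theta\cdot y}P_t(dy),\qquad r\to\infty,
\end{equation}
for $t$ in a bounded set. This formula breaks down when $t$ grows fast enough with $r$. We find what replaces it.

The analogous question for random walks has a long history. On the line, asymptotics covering all zones are known for several classes of heavy tails with prescribed regularity, by work of A.~V.~Nagaev \cite{Na}, Rozovskii \cite{Ro}, and more recently \cite{EJU,BBY}. The one-jump zone for general subexponential laws is treated in \cite{DDS}, and local results for one-dimensional L\'evy processes are in \cite{WX}. In $\Rd$, Borovkov \cite{Bo} studied polynomial tails. Borovkov and Mogul'skii studied the Cram\'er zone \cite{BM1}, and its boundary and exterior \cite{BM2}; the multivariate theorem in the second part of \cite{BM2} concerns deviations well beyond that zone. For the relativistic stable semigroup, where subordination is available, a stable law appears in joint space--time asymptotics in \cite{BGS}. To our knowledge, no formula valid on all of $\Rd$ was available for the general stretched-exponential and exponential classes of \cite{KS}, and Theorem \ref{thm:main} is new in its generality also for $d=1$.

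We now state the results. A \emph{gauge} is a convex, positively homogeneous function $h$ on $\Rd$ that is positive away from the origin. It need not be even. The main example is $h(y)=|y|$. Our standing assumptions are the following.

\medskip
\begin{itemize}
\item[\textbf{(A)}] There is $t_0>0$ such that $\int e^{-t_0\Re\psi(u)}\,du<\infty$.

\medskip
\item[\textbf{(B)}] There are a gauge $h$, a nonincreasing function $f:(0,\infty)\to(0,\infty)$ and $r_0\ge1$ such that on $\{h>r_0\}$ the measure $\nu$ has a density $\nu(y)\asymp f(h(y))$.
\end{itemize}
\medskip

By \textbf{(A)}, $p_t$ is bounded and continuous for $t\ge t_0$. We enlarge $r_0$ so that $B(0,1)\subset\{h\le r_0\}$. Following \cite{KL,KS}, put
\begin{equation}\label{eq:K}
K(r)=\sup_{h(x)>1}\frac1{f(h(x))}\int_{h(y)>r,\ h(x-y)>r}f(h(y))\,f(h(x-y))\,dy,\qquad r\ge1.
\end{equation}
For $\ell\ge2r_0$ let $\nu_\ell=\nu\1_{\{h>\ell\}}$ and
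$$
\Lambda_\ell(\xi)=b\cdot\xi+\xi\cdot A\xi+\int_{h\le\ell}\big(e^{\xi\cdot y}-1-\xi\cdot y\,\1_{B(0,1)}(y)\big)\,\nu(dy),\qquad \xi\in\Rd.
$$
The map $\nabla\Lambda_\ell$ is a bijection of $\Rd$ (see Section \ref{sec:prelim}), so we may define
\begin{equation}\label{eq:S}
S_t(x)=\frac{e^{t\Lambda_\ell(\xi)-\xi\cdot x}}{\sqrt{\det(2\pi t\nabla^2\Lambda_\ell(\xi))}},\qquad\text{where }\ t\nabla\Lambda_\ell(\xi)=x.
\end{equation}
This is the saddle-point expression of Daniels \cite{Da} for the semigroup with the long jumps removed. Here is our main result.

\begin{theorem}\label{thm:main}
Let \textbf{(A)} and \textbf{(B)} hold.
\begin{itemize}
\item[(a)] There are constants $C,\eps_0>0$ such that, whenever $t>0$, $\ell\ge2r_0$ and
$\mathcal E:=\ell^2/t+tK(\ell/2)\le\eps_0$, we have
$$
\sup_{x\in\Rd}\left|\frac{p_t(x)}{S_t(x)+t\,\nu_\ell*S_t(x)}-1\right|\le C\mathcal E.
$$
\item[(b)] If $r^2K(r)\to0$ as $r\to\infty$, then $\ell=\ell(t)$ can be chosen so that $\mathcal E\to0$ as $t\to\infty$. For every such choice,
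\begin{equation}\label{eq:main}
p_t(x)\sim S_t(x)+t\,\nu_\ell*S_t(x),\qquad t\to\infty,\ \text{ uniformly in }x\in\Rd.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
\leavevmode
\begin{itemize}
\item[(a)] The density $\nu$ may oscillate arbitrarily between two multiples of $f\circ h$, and the small jumps may be singular. With any gauge, part (b) applies to the profiles $s^{-d-\alpha}$ ($\alpha>2$), $e^{-\log^2s}$, $e^{-s^\beta}$, $e^{-s/\log s}$ and $e^{-s-s^\beta}$ ($0<\beta<1$); see Section \ref{sec:logconvex}. The level $\ell$ does not depend on $x$, so no division into zones is needed.
\item[(b)] If $K(r)=O(r^{-\alpha})$ with $\alpha>2$, the choice $\ell=t^{2/(\alpha+2)}$ gives the relative error $O(t^{-(\alpha-2)/(\alpha+2)})$. For stretched-exponential profiles the error is $t^{-1}$ times a power of $\log t$.
\item[(c)] The condition $r^2K(r)\to0$ is sharp for both polynomial and exponential profiles. This follows from the partial converse in Proposition \ref{prop:converse}; see Section \ref{sec:examples}.
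\item[(d)] Reducing many long jumps to one by a two-jump bound is an idea from \cite{DDS} and \cite{KS}. The requirement $tK(\ell/2)\to0$ corresponds to the truncation sequences of \cite{DDS}. Our observation is that, if the truncation can be made below $\sqrt t$, the remaining kernel is given by \eqref{eq:S} at \emph{every} point, uniformly in the truncation level (Lemma \ref{lem:saddle}).
\end{itemize}
\end{remark}

The key example of \cite{KS}, the relativistic stable semigroup, does not satisfy $r^2K(r)\to0$. Our second theorem deals with exponentially localized L\'evy measures without this restriction.

\medskip
\begin{itemize}
\item[\textbf{(C)}] The gauge $h$ is $C^2$ on $\Rd\setminus\{0\}$, and $G=\nabla^2(h^2/2)$ is positive definite there. Outside a ball, $\nu$ has a density with
$$
\nu(y)\sim g\big(y/h(y)\big)\,h(y)^{-\frac{d+1}2}\,q(h(y))\,e^{-h(y)},\qquad |y|\to\infty.
$$
Here $g$ and $q$ are positive and continuous, and $q$ is regularly varying at infinity with index $-\rho<0$.
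\end{itemize}
\medskip

Condition \textbf{(C)} implies \textbf{(B)}. For the profile $s^{-\delta}e^{-ms}$ we have $\rho=\delta-\frac{d+1}2$, so $\rho>0$ is exactly the range of \cite[Section 6.4]{KS}. Unlike there, the rate of decay may depend on the direction.

Let $h^*(\xi)=\max_{h(y)=1}\xi\cdot y$. The function $\Lambda=\Lambda_\infty$ is finite and strictly convex on $\{h^*<1\}$. The usual saddle-point equation $t\nabla\Lambda(\xi)=x$ may have no solution in this set, and when it has one, the resulting approximation may be of the wrong order. We therefore add a logarithmic barrier, as in interior-point optimization. Let $\xi=\xi(t,x)$ be the unique minimizer of
\begin{equation}\label{eq:barrier}
t\Lambda(\xi)-\xi\cdot x-\log\big(1-h^*(\xi)\big),\qquad h^*(\xi)<1.
\end{equation}
Put $R=1/(1-h^*(\xi))$. Let $\theta$ be the point of $\{h=1\}$ with $\xi\cdot\theta=h^*(\xi)$, chosen arbitrarily if $\xi=0$. The first-order condition reads
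\begin{equation}\label{eq:foc}
x=t\nabla\Lambda(\xi)+R\theta\quad\text{if }\xi\ne0,\qquad\quad h\big(x-t\nabla\Lambda(0)\big)\le1\quad\text{if }\xi=0.
\end{equation}
Define
\begin{gather*}
\Sigma=t\nabla^2\Lambda(\xi),\qquad H=\Sigma+R\,G(\theta)^{-1}+R^2\theta\theta^{T},\\
a=\frac1{R^2\,\theta\cdot\Sigma^{-1}\theta},\qquad z=\frac{(2\pi)^{(d-1)/2}g(\theta)}{\sqrt{\det G(\theta)}}\;t\,q(R).
\end{gather*}
For $\rho<2$, let $W_\rho(z)$ be the density at the point $1$ of the mean-zero infinitely divisible law on $\R$ with L\'evy measure $zs^{-1-\rho}e^{-s}\1_{\{s>0\}}ds$ and no Gaussian part. This law is an exponential tilt of a stable law, so $W_\rho$ is positive and continuous. Finally, set
$$
\cA=\begin{cases}
\sqrt{2\pi\big(1+\Gamma(2-\rho)z\big)}\;W_\rho(z), & 0<\rho<2,\\[3pt]
\sqrt{1+1/a}\;e^{-1/(2a)}+\sqrt{2\pi}\,z\,e^{-1-a}, & \rho\ge2.
\end{cases}
$$

\begin{theorem}\label{thm:exp}
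Let \textbf{(A)} and \textbf{(C)} hold. Then
$$
p_t(x)\sim\cA\;\frac{e^{t\Lambda(\xi)-\xi\cdot x}}{\sqrt{\det(2\pi H)}}\qquad\text{as }\ t+|x|\to\infty,\ \ t\ge2t_0,
$$
with no restriction on the relative size of $t$ and $x$.
\end{theorem}

When $a\to\infty$ we have $\cA\to1$; these are the Gaussian and Cram\'er zones. In the one-jump zone $\cA\sim\sqrt{2\pi}z/e$, and $R\theta$ plays the role of the long jump. The transition between them is governed by a tempered stable law if $\rho<2$, and by a competition of two terms if $\rho\ge2$. For bounded $t$ we recover \eqref{eq:KS}; see Section \ref{sec:tempered}.

The theorem gives two-sided estimates with the same exponent on both sides. Let
$$
\Lambda^*(v)=\sup_{h^*(\eta)<1}\big(\eta\cdot v-\Lambda(\eta)\big),\qquad M_k(L)=1+\int_1^Ls^{k-1}q(s)\,ds\quad(k>0,\ L\ge1).
$$

\begin{corollary}\label{cor:exp}
Let \textbf{(A)} and \textbf{(C)} hold. For all $t\ge2t_0$ and $x\in\Rd$,
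$$
p_t(x)\asymp\frac{\cA\,e^{-t\Lambda^*(x/t)}}{\big(R^2+tM_2(R)\big)^{1/2}\big(R+tM_1(R)\big)^{(d-1)/2}}.
$$
If $\rho<2$, then $\cA\asymp1\wedge tq(R)$.
\end{corollary}

We do not treat compound Poisson semigroups, polynomial tails of index $\alpha\le2$, or exponential profiles with $\rho\le0$. For estimates when $\rho<0$, see \cite{BK}.

Section \ref{sec:prelim} collects facts on tilted semigroups. Section \ref{sec:lemmas} contains the two lemmas behind Theorem \ref{thm:main}, which is proved in Section \ref{sec:main} together with its partial converse. Theorem \ref{thm:exp} is proved in Section \ref{sec:exp}. In Section \ref{sec:examples} we evaluate our formulas for particular semigroups.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line. They depend only on the semigroup and on the data in the assumptions, unless a subscript indicates otherwise. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

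Let $\pz_t$ be the continuous density with Laplace transform $e^{t\Lambda_\ell}$. By \textbf{(A)}, it exists and is bounded for $t\ge t_0$. Counting the jumps in $\{h>\ell\}$ gives, at every point,
\begin{equation}\label{eq:series}
p_t=e^{-t|\nu_\ell|}\sum_{j\ge0}\frac{t^j}{j!}\,\nu_\ell^{*j}*\pz_t.
\end{equation}

We recall the effect of exponential tilting, which follows from \cite[Theorem 25.17]{Sa}. The probability density $e^{\xi\cdot y-t\Lambda_\ell(\xi)}\pz_t(y)$ is infinitely divisible. It has Gaussian covariance $2tA$, L\'evy measure $n(dy)=te^{\xi\cdot y}\1_{\{h\le\ell\}}\nu(dy)$, mean $t\nabla\Lambda_\ell(\xi)$ and covariance $\Sigma=t\nabla^2\Lambda_\ell(\xi)$. The same holds for $\ell=\infty$ under \textbf{(C)}, if $h^*(\xi)<1$. After centring, its characteristic function is $e^{-\Psi+i\Theta}$, where
\begin{equation}\label{eq:Psi}
\Psi(u)=t\,u\cdot Au+\int(1-\cos u\cdot y)\,n(dy),\qquad \Theta(u)=\int(\sin u\cdot y-u\cdot y)\,n(dy).
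\end{equation}
The function $\sqrt\Psi$ is even and subadditive, and $\Psi(u)\le\frac12u\cdot\Sigma u$. Taylor's formula gives Lyapunov's theorem: a sequence of such centred laws, normalized by $\Sigma^{-1/2}$, tends to the standard normal law if $\int|\Sigma^{-1/2}y|^kn(dy)\to0$ for $k=3$ or for $k=4$.

We have $\Psi\ge t\psi_\xi$, where
$$
\psi_\xi(u)=u\cdot Au+\int_{h\le2r_0}(1-\cos u\cdot y)\,e^{\xi\cdot y}\,\nu(dy).
$$

\begin{lemma}\label{lem:symbol}
Let \textbf{(A)} and \textbf{(B)} hold.
\begin{itemize}
\item[(a)] For all $\xi,u\in\Rd$ we have $\psi_\xi(u)\ge c(1\wedge|u|^2)$ and $\psi_\xi(u)\ge c\,\psi_0(u)$.
\item[(b)] If $|\xi|\le M$ and $t\ge2t_0$, then $\int_{|u|>1}e^{-t\psi_\xi(u)}du\le C_Me^{-ct}$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\{r_0<h<2r_0\}$ contains a ball of fixed radius on which $\xi\cdot y\ge c|\xi|$ and $\nu\ge c$. The mean of $1-\cos u\cdot y$ over this ball is at least $1-|\chi(u)|$, where $\chi$ is the characteristic function of the uniform law on the ball. Hence
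\begin{equation}\label{eq:s1}
\psi_\xi(u)\ge c\,e^{c|\xi|}(1\wedge|u|^2).
\end{equation}
With $s=1/(4+4|\xi|)$ we have $e^{\xi\cdot y}\ge3/4$ for $|y|\le s$, and $\nu(|y|>s)\le Cs^{-2}$. Therefore
\begin{equation}\label{eq:s2}
\psi_\xi(u)\ge\tfrac34\Re\psi(u)-C(1+|\xi|^2).
\end{equation}
For $|u|\le1$, (a) follows from \eqref{eq:s1} and $\psi_0(u)\le C|u|^2$. For $|u|>1$, \eqref{eq:s1} gives $1+|\xi|^2\le C\psi_\xi(u)$, and then \eqref{eq:s2} gives $\psi_0\le\Re\psi\le C\psi_\xi$.

For (b), note that $t\psi_\xi\ge\frac43t_0\psi_\xi+\frac13t\psi_\xi$. Apply \eqref{eq:s2} and \textbf{(A)} to the first term, and \eqref{eq:s1} to the second.
\end{proof}

In particular $\nabla^2\Lambda_\ell\ge cI$ on $\Rd$, uniformly in $\ell\ge2r_0$. So $\nabla\Lambda_\ell$ is a bijection of $\Rd$.

\section{Truncated kernels and convolutions of the L\'evy measures}\label{sec:lemmas}

In this section \textbf{(A)} and \textbf{(B)} hold.

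\begin{lemma}\label{lem:saddle}
There are $C$ and $t_1$ with the following property. Let $t\ge t_1$, $2r_0\le\ell\le\sqrt t$, $x\in\Rd$ and $t\nabla\Lambda_\ell(\xi)=x$. Then
$$
\left|\frac{\pz_t(x-y)}{e^{\xi\cdot y}S_t(x)}-1\right|\le C\,\frac{\ell^2}t\qquad\text{whenever }h(y)\le2\ell.
$$
\end{lemma}

\begin{proof}
Put $\delta=\ell/\sqrt t$, $\Sigma=t\nabla^2\Lambda_\ell(\xi)$ and $v=\Sigma^{1/2}u$. By tilting and Fourier inversion, the ratio in the statement equals
\begin{equation}\label{eq:ratio}
(2\pi)^{-d/2}\sqrt{\det\Sigma}\int e^{-\Psi(u)}\cos\big(\Theta(u)+u\cdot y\big)\,du.
\end{equation}
Tile $\Rd$ by closed cubes $Q_k$, $k\in\mathbb Z^d$, of side $c_0/\ell$, with $Q_0$ centred at $0$. Choose $c_0$ so small that $|u\cdot w|\le1$ for $u\in2Q_0$ and $h(w)\le\ell$. Since $\Sigma\ge ctI$, we have $\ell|u|\le C\delta|v|$. Taylor's formula in \eqref{eq:Psi} gives, for $u\in2Q_0$,
$$
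\Psi(u)\ge\tfrac14|v|^2,\qquad 0\le\tfrac12|v|^2-\Psi(u)\le C\delta^2|v|^4,\qquad |\Theta(u)+u\cdot y|\le C\delta(|v|^3+|v|).
$$
Thus on $Q_0$ the integrand differs from $e^{-|v|^2/2}$ by at most $C\delta^2(1+|v|^6)e^{-|v|^2/4}$. Outside $Q_0$ we have $|v|\ge c/\delta$. It follows that $Q_0$ contributes $1+O(\delta^2)$ to \eqref{eq:ratio}.

For the other cubes, the difficulty is that $\det\Sigma$ is unbounded in $x$. We use subadditivity, in a way familiar from estimates of concentration functions \cite{Ha}. Let $u_k$ minimize $\Psi$ on $Q_k$. For $u\in Q_k$ we have $u-u_k\in2Q_0$, so
$$
\tfrac14|\Sigma^{1/2}(u-u_k)|^2\le\Psi(u-u_k)\le4\Psi(u).
$$
Consequently
$$
\sqrt{\det\Sigma}\int_{Q_k}e^{-\Psi}\le e^{-\Psi(u_k)/2}\sqrt{\det\Sigma}\int_{Q_k}e^{-\Psi/2}\le Ce^{-\Psi(u_k)/2}\le Ce^{-ct\psi_0(u_k)},
$$
where the last step is Lemma \ref{lem:symbol}(a). For $k\ne0$ we have $\psi_0(u_k)\ge c\ell^{-2}$. Hence $\psi_0(u)\le2\psi_0(u_k)+C\ell^{-2}\le C\psi_0(u_k)$ on $Q_k$. If $t_1$ is large, Lemma \ref{lem:symbol} now bounds the total contribution of the cubes with $k\neq0$ by
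$$
C\ell^d\int_{Q_0^c}e^{-ct\psi_0(u)}du\le C\delta^de^{-c/\delta^2}+Ct^{d/2}e^{-ct}\le C\delta^2.\qedhere
$$
\end{proof}

Several long jumps may add up to a short displacement. The next lemma controls this case too; the gap between $\ell$ and $\frac32\ell$ in it will be needed. For the Euclidean norm, its first assertion is in \cite[Lemma 2.1]{KL}.

\begin{lemma}\label{lem:conv}
For $\ell\ge2r_0$ we have $|\nu_\ell|\le CK(\ell/2)$ and
$$
\nu_\ell^{*j}(x)\le C^jK(\ell/2)^{j-1}f\big(h(x)\vee\tfrac32\ell\big),\qquad j\ge2,\ x\in\Rd.
$$
\end{lemma}

\begin{proof}
Fix $\theta$ with $h(\theta)=1$, and consider the open cone $\Gamma=\{y:h(h(y)\theta-y)<h(y)\}$, which contains $\theta$. For $y\in\Gamma$ and $s\ge h(y)$, the triangle inequality gives $h(s\theta-y)\le s$. Take $x=s\theta$ in \eqref{eq:K} and let $s\to\infty$. By Fatou's lemma, $\int_{\Gamma\cap\{h>\ell\}}f(h(y))\,dy\le K(\ell)$. Polar coordinates then give
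\begin{equation}\label{eq:tail}
\int_{h>\ell}f(h(y))\,dy\le CK(\ell)\le CK(\ell/2).
\end{equation}

Let $F(y)=f(h(y)\vee\ell)$, so that $\nu_\ell\le CF$. By induction on $j$, it suffices to prove
\begin{equation}\label{eq:FF}
F*F(x)\le CK(\ell/2)\,f\big(h(x)\vee\tfrac32\ell\big).
\end{equation}

First let $h(x)\ge\frac32\ell$. On the ball with centre $\frac34\ell x/h(x)$ and radius $c\ell$, for $c$ small, we have $\ell/2<h(y)<\ell$ and $\ell/2<h(x-y)<h(x)-\ell/2$. So \eqref{eq:K} gives
\begin{equation}\label{eq:ball}
\ell^df(\ell)\,f\big(h(x)-\ell/2\big)\le CK(\ell/2)f(h(x)).
\end{equation}
In the integral $\int F(y)F(x-y)\,dy$, each of the regions $\{h(y)\le\ell/2\}$ and $\{h(x-y)\le\ell/2\}$ contributes at most a constant times the left side of \eqref{eq:ball}. The rest contributes at most $K(\ell/2)f(h(x))$. This proves \eqref{eq:FF} for such $x$.

For the remaining $x$, the Cauchy--Schwarz inequality gives
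$$
F*F(x)\le\int F^2\le C\ell^df(\ell)^2+f(\tfrac32\ell)\int_{h>2\ell}f(h(y))\,dy.
$$
Now apply \eqref{eq:ball} at a point with $h=\frac32\ell$, and \eqref{eq:tail}.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Take $\eps_0$ so small that Lemma \ref{lem:saddle} applies, with error at most $1/2$. Fix $x$, and let $\xi$ be as in that lemma. Choose $\theta$ with $h(\theta)=1$ that maximizes $\xi\cdot\theta$ on $\{h\le1\}$. For $c$ small, the ball $B(\frac54\ell\theta,c\ell)$ lies in $\{\ell<h<\frac32\ell\}$. On at least half of this ball, $\xi\cdot y\ge\ell\,\xi\cdot\theta=\max_{h(w)\le\ell}\xi\cdot w$. Hence
$$
\int_{h\le\ell}e^{\xi\cdot y}\,dy\le C\int_{\ell<h<3\ell/2}e^{\xi\cdot y}\,dy.
$$
By Lemma \ref{lem:saddle}, we may replace $e^{\xi\cdot y}$ by $\pz_t(x-y)$ on both sides. Together with \textbf{(B)} and the monotonicity of $f$, this gives
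$$
\int f\big(h(y)\vee\tfrac32\ell\big)\,\pz_t(x-y)\,dy\le C\,\nu_\ell*\pz_t(x).
$$
Lemma \ref{lem:conv} now shows that
$$
\sum_{j\ge2}\frac{t^j}{j!}\,\nu_\ell^{*j}*\pz_t(x)\le CtK(\ell/2)\cdot t\,\nu_\ell*\pz_t(x),\qquad t|\nu_\ell|\le CtK(\ell/2).
$$
By \eqref{eq:series}, $p_t=(1+O(\mathcal E))(\pz_t+t\nu_\ell*\pz_t)$. By Lemma \ref{lem:saddle} with $y=0$, we have $\pz_t=(1+O(\mathcal E))S_t$ on all of $\Rd$. This proves (a).

(b) For each fixed $\delta>0$ we have $tK(\delta\sqrt t/2)\to0$. Take $\ell=\delta(t)\sqrt t$ with $\delta(t)\to0$ slowly enough, and apply (a).
\end{proof}

The following partial converse shows where the exponent $2$ comes from.

\begin{prop}\label{prop:converse}
Let \textbf{(A)} and \textbf{(B)} hold. Suppose that, for some $\theta$ with $h(\theta)=1$ and some $\zeta\in\Rd$, we have $\nu(s\theta-y)/\nu(s\theta)\to e^{\zeta\cdot y}$ as $s\to\infty$, for every $y$. If \eqref{eq:main} holds with some $2r_0\le\ell(t)=o(\sqrt t)$, then
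$$
\int_{h>r}e^{\zeta\cdot y}\,\nu(dy)=o(r^{-2}),\qquad r\to\infty.
$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:saddle}, $p_t\sim\pz_t+t\nu_\ell*\pz_t$ uniformly. Integrating over $\Rd$ gives $t|\nu_\ell|\to0$. Then \eqref{eq:series} gives
\begin{equation}\label{eq:two}
t^2\,\nu_\ell^{*2}*\pz_t\le\eps(t)\,(\pz_t+t\nu_\ell*\pz_t),\qquad\text{where }\eps(t)\to0.
\end{equation}
The hypothesis with $y=\theta$ gives $f(s-1)\le Cf(s)$ for $s\ge2$. Hence, for large $s$, we have $\nu(s\theta)\ge ce^{-Cs}$ and $\nu_\ell(s\theta-y)\le Ce^{C|y|}\nu(s\theta)$. For fixed large $t$, the function $\pz_t\le2S_t$ decays faster than any exponential.

Evaluate \eqref{eq:two} at $s\theta$, divide by $\nu(s\theta)$ and let $s\to\infty$. Using Fatou's lemma on the left and dominated convergence on the right, we obtain
$$
t^2e^{t\Lambda_\ell(\zeta)}\int e^{\zeta\cdot y}\nu_\ell(dy)\le\eps(t)\,te^{t\Lambda_\ell(\zeta)}.
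$$
It remains to take $t=r^2$.
\end{proof}

\section{The case of exponentially localized L\'evy measures}\label{sec:exp}

In this section \textbf{(A)} and \textbf{(C)} hold, and $t\ge2t_0$. We take $r_0$ so large that $\nu$ is comparable on $\{h>r_0\}$ to the expression in \textbf{(C)}.

\subsection{The tilted L\'evy measure}

The statement of Theorem \ref{thm:exp} is invariant under linear changes of variables, with $p_t$, $\nu$ and $g$ transformed as densities. Euler's identities give $G(\theta)\theta=\nabla h(\theta)$ and $\theta\cdot G(\theta)\theta=1$. So there is a matrix $T$ with $T^TT=G(\theta)$ and $T\theta=e_1$. These matrices stay in a compact subset of $GL(d)$. Hence all constants, and the convergence in \textbf{(C)}, are uniform over the transformed semigroups. We may therefore assume that
$$
\theta=\nabla h(e_1)=e_1,\qquad G(e_1)=I,\qquad \xi=(1-1/R)e_1.
$$

We write $y=(r,w)\in\R\times\R^{d-1}$. For other vectors and for matrices, a prime denotes the part belonging to the last $d-1$ coordinates. Let $\gamma_s$ be the centred normal density on $\R^{d-1}$ with covariance $sI$. If $d=1$, the transversal factors are omitted. Put
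$$
n(dy)=te^{\xi\cdot y}\nu(dy),\qquad n_\eps=n\1_{\{h>\eps R\}}\quad(0<\eps<\tfrac12),\qquad V=tM_1(R).
$$

We use Potter's bounds and Karamata's theorem \cite[Section 1.5]{BGT}. If $k>\rho$, then $M_k(L)\sim L^kq(L)/(k-\rho)$. If $k\le\rho$, then $M_k$ is slowly varying and $L^kq(L)=o(M_k(L))$. In both cases $M_k(L)/L^k$ is regularly varying with index $-(k\wedge\rho)<0$.

\begin{lemma}\label{lem:levy}
Write $h=h(y)$.
\begin{itemize}
\item[(a)] We have $h-r\ge c|w|^2/h$. For $h>r_0$,
$$
n(y)\le Ct\,q(h)h^{-(d+1)/2}e^{-h/(2R)-c(h-r)}.
$$
\item[(b)] If $r_0<r\le2r_0R$ and $|w|^2\le dr$, then $r\le h\le r+C$ and $n(y)\ge ct\,q(r)r^{-(d+1)/2}$.
\item[(c)] Let $0\le j,k\le4$. For $L\ge r_0$,
$$
\int_{L<h\le2L}|r|^j|w|^k\,n(dy)\le Ct\,q(L)L^{j+k/2}e^{-L/(2R)}.
$$
If $j+k\ge2$ and $1\le L\le\infty$, then $\int_{h\le L}|r|^j|w|^kn(dy)\le CtM_{j+k/2}(L\wedge R)$. Both bounds persist if $n$ is multiplied by $e^{c'|w|^2/h}$ with $c'>0$ small.
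\item[(d)] Fix $\eps$ and let $R\to\infty$. The functions $z^{-1}R^{(d+1)/2}n_\eps(Rs,\sqrt R\,v)$ are bounded by $C_\eps e^{-c|s|-c|v|}$. For $s\ne\eps$ they converge to $\1_{\{s>\eps\}}s^{-1-\rho}e^{-s}\gamma_s(v)$, locally uniformly on $\{s>\eps\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $h^2$ is $C^1$, and its Hessian lies between $cI$ and $CI$ away from $0$. Taylor's formula at $se_1$, $s>0$, gives $h^2+s^2-2sr\asymp|y-se_1|^2$. With $s=h$ we get $h-r\ge c|w|^2/h$. With $s=r>0$ we get $h-r\le C|w|^2/r$. Since $G$ is continuous and $G(e_1)=I$, we also get
$$
h-r\sim\frac{|w|^2}{2r}\qquad\text{as }|w|/r\to0,\ r>0.
$$
Next, since $h-r\le Ch$,
$$
h-\xi\cdot y=(h-r)+\frac rR=\frac hR+\Big(1-\frac1R\Big)(h-r)\ge\frac h{2R}+c(h-r).
$$
With \textbf{(C)}, these relations give (a), (b) and the limit in (d); for $s<0$ note that $h-r\ge R|s|\to\infty$. The bound in (d) follows from (a) and the inequality $h/R+|w|^2/h\ge c(|r|/R+|w|/\sqrt R)$.

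The first bound in (c) is obtained by integrating (a) over $|r|\le CL$ and $w\in\R^{d-1}$. The second follows by dyadic summation, since $\int_{h\le r_0}|y|^2n(dy)\le Ct$.
\end{proof}

For $L\ge1$ put
$$
a_L=tM_2(L)/L^2,\qquad |u|_L^2=tM_2(L)u_1^2+tM_1(L)|u'|^2.
$$

\begin{lemma}\label{lem:fourier}
There are $\vartheta\in(0,1)$ and $c_0>0$ with the following property. Let $\Psi$ be given by \eqref{eq:Psi}, in one of two situations:
\begin{itemize}
\item[(i)] the L\'evy measure is $n$, and $1\le L\le R$;
\item[(ii)] the L\'evy measure is $e^{\eta\cdot y}(n-n_\eps)$, where $0\le\eta_1\le1$ and $|\eta'|\le R^{-1/2}$, and $1\le L\le c_0\eps R$.
\end{itemize}
Then
\begin{gather}
\Psi(u)\ge c\min\big\{|u|_L^2,\ a_L^{1-\vartheta}|u|_L^{2\vartheta}\big\}\quad\text{for }|u|\le1,\qquad \int_{|u|>1}e^{-\Psi}\le Ce^{-ct},\label{eq:dom}\\
\Psi(0,u')\ge c\,tM_1(L)\min\{|u'|^2,1/L\}\quad\text{for all }u'.\label{eq:trans}
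\end{gather}
Moreover, $u\cdot\Sigma u\asymp|u|_R^2$.
\end{lemma}

\begin{proof}
The integral bound is Lemma \ref{lem:symbol}(b). For $1\le2^j\le L$ let $r_j=2^jr_0$, and consider the disjoint boxes $(r_j,2r_j]\times[-\sqrt{r_j},\sqrt{r_j}]^{d-1}$. In situation (ii) they lie in $\{h\le\eps R\}$ if $c_0$ is small, and $e^{\eta\cdot y}\ge c$ on them. Use Lemma \ref{lem:levy}(b), and average $1-\cos u\cdot y$ over each box as in the proof of \eqref{eq:s1}. This gives
$$
\Psi(u)\ge ct\sum_{1\le2^j\le L}q(2^j)\min\big\{1,\ 4^ju_1^2+2^j|u'|^2\big\},
$$
and \eqref{eq:trans} follows.

For $|u|\le1$ let $s=\min\{L,1/|u_1|,1/|u'|^2\}\ge1$. The terms with $2^j\le s$ give $\Psi(u)\ge c|u|_s^2$. If $s=L$, we are done. Otherwise $|u|_s^2\ge a_s$, because $M_2(s)\le sM_1(s)$. With $\rho_0=(\rho\wedge2)/2$, Potter's bounds then give
$$
|u|_s^2\ge c\,a_L(L/s)^{\rho_0},\qquad |u|_s^2\ge c\,(s/L)^2|u|_L^2.
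$$
The geometric mean with weights $1-\vartheta$ and $\vartheta$, where $\rho_0(1-\vartheta)=2\vartheta$, yields \eqref{eq:dom}.

The upper bound on $\Sigma$ follows from Lemma \ref{lem:levy}(c). The lower bound follows from $u\cdot\Sigma u\ge2\Psi(u)$ for small $u$.
\end{proof}

We record some consequences. We have
\begin{equation}\label{eq:scales}
a\asymp a_R,\qquad z\le Ca,\qquad aR\le CV,\qquad \det H\asymp\big(R^2+tM_2(R)\big)(R+V)^{d-1}.
\end{equation}
If $\rho<2$, then $a\asymp z$. If $\rho\ge2$ and $R\to\infty$, then $z=o(a)$ and $aR=o(V)$. Also $H'=\Sigma'+RI\asymp(R+V)I$. Finally, the formula for the determinant of a rank-one perturbation gives
\begin{equation}\label{eq:det}
\det H\sim(1+1/a)\det\Sigma\qquad\text{whenever }R\,\Sigma^{-1}\to0.
\end{equation}

\subsection{The three regimes}

Let $Y$ be a mean-zero infinitely divisible vector with L\'evy measure $n$ and Gaussian covariance $2tA$, and let $\varphi$ be its continuous density. We must show that $\Pi\sim\cA$, where
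$$
\Pi:=p_t(x)\,e^{\xi\cdot x-t\Lambda(\xi)}\sqrt{\det(2\pi H)}=\varphi\big(x-t\nabla\Lambda(\xi)\big)\sqrt{\det(2\pi H)}.
$$
By \eqref{eq:foc}, the argument of $\varphi$ is $Re_1$ if $\xi\neq0$, and it is bounded if $\xi=0$.

In the next three lemmas, limits are taken along a sequence with $t+|x|\to\infty$. By \eqref{eq:foc}, $t+R\to\infty$. If $a$ is bounded, it follows that $R\to\infty$, and in particular $\xi\ne0$. If $a$ is bounded below, then $t\ge cR^{\rho_0}$. In that case $t\to\infty$ and $e^{-ct}\sqrt{\det H}\to0$, so by \eqref{eq:dom} the frequencies $|u|>1$ are negligible.

\begin{lemma}\label{lem:gauss}
Let $a\to a_0$, where either $a_0=\infty$, or $\rho\ge2$ and $0<a_0<\infty$. Then $\Pi\to\sqrt{1+1/a_0}\,e^{-1/(2a_0)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:levy}(c), Lemma \ref{lem:fourier} and \eqref{eq:scales},
$$
\int|\Sigma^{-1/2}y|^3\,n(dy)\le Ca^{-1/2}\left(\frac{M_3(R)}{RM_2(R)}+\frac{M_{3/2}(R)}{R^{1/2}M_1(R)}\right).
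$$
Both fractions are at most $1$, and they tend to $0$ if $\rho\ge2$ and $R\to\infty$. So $\Sigma^{-1/2}Y$ is asymptotically standard normal. By \eqref{eq:dom} with $L=R$, dominated convergence applies in the inversion formula. Hence
$$
\sup_y\Big|\varphi(y)\sqrt{\det(2\pi\Sigma)}-e^{-y\cdot\Sigma^{-1}y/2}\Big|\to0.
$$
In both cases $R=o(aR^2)$ and $R=o(V)$, so \eqref{eq:det} completes the proof.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\rho<2$ and $z\to z_0\in(0,\infty)$. Then $\Pi\to\sqrt{2\pi(1+\Gamma(2-\rho)z_0)}\,W_\rho(z_0)$.
\end{lemma}

\begin{proof}
Let $U$ have the law that defines $W_\rho(z_0)$; its variance is $\Gamma(2-\rho)z_0$. Let $Z$ be an independent standard normal vector in $\R^{d-1}$. In this proof, convergence of random vectors means convergence of the laws and of the covariance matrices.

Write $Y=Y^\eps+(Y-Y^\eps)$, where $Y^\eps$ is the compensated sum of the jumps with intensity $n_\eps$. The two parts are independent. By Lemma \ref{lem:levy}(d), the vector $(Y_1^\eps/R,(Y^\eps)'/\sqrt R)$ converges to the compensated Poisson sum with intensity
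$$
z_0\1_{\{s>\eps\}}s^{-1-\rho}e^{-s}\gamma_s(v)\,ds\,dv.
$$
By Lemma \ref{lem:levy}(c), the variance of $(Y_1-Y_1^\eps)/R$ is eventually at most $C\eps^{2-\rho}$.

Let $\rho<1$. Then the variance of $(Y-Y^\eps)'/\sqrt R$ is eventually at most $C\eps^{1-\rho}$. Let $\eps\to0$, and condition on the first coordinates of the limiting jumps. Their sum is $U+\mu$, where $\mu=\Gamma(1-\rho)z_0$. We find that $(Y_1/R,Y'/\sqrt R)\to(U,\sqrt{U+\mu}\,Z)$. In particular $H'/R\to(1+\mu)I$, and
$$
\widetilde Y:=\big(Y_1/R,\ (H')^{-1/2}Y'\big)\to\Big(U,\ \sqrt{\tfrac{U+\mu}{1+\mu}}\;Z\Big).
$$

Let $1\le\rho<2$. Then $V/R\to\infty$, so $(H')^{-1/2}(Y^\eps)'\to0$ in $L^2$. Since $\int|w|^4n(dy)\le CR^2=o(V^2)$, Lyapunov's theorem gives $(H')^{-1/2}Y'\to Z$. Up to errors that are small in $L^2$, the two components of $\widetilde Y$ thus depend on the two independent parts of $Y$. Letting $\eps\to0$ gives $\widetilde Y\to(U,Z)$.

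In both cases the limit has density $W_\rho(z_0)(2\pi)^{-(d-1)/2}$ at $(1,0)$. By \eqref{eq:dom} with $L=R$, the densities converge uniformly. Thus
$$
R\sqrt{\det H'}\,\varphi(Re_1)\to W_\rho(z_0)(2\pi)^{-(d-1)/2}.
$$
The two components of the limit are uncorrelated, so $\det H\sim R^2(1+\Gamma(2-\rho)z_0)\det H'$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:jump}
Let $a\to0$. Then $\Pi\sim\sqrt{2\pi}\,z/e$ if $\rho<2$, and $\Pi\sim\sqrt{2\pi}\,z/e+a^{-1/2}e^{-1/(2a)}$ if $\rho\ge2$.
\end{lemma}

\begin{proof}
Here $z\to0$ and $R\to\infty$. Since $\Sigma_{11}=o(R^2)$, we have $\det H\sim R^2\det H'$. Since $t\ge2t_0$,
\begin{equation}\label{eq:zR}
cR^{-\rho-1}\le z\le CtR^{-\rho/2}.
\end{equation}
Fix a small $\eps$, to be specified below. Write $Y=\mathring Y+y_1+\dots+y_N$, where the $y_i$ are the jumps with intensity $n_\eps$. Let $\mathring\varphi$ be the density of $\mathring Y$. The Poisson series gives
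\begin{equation}\label{eq:split}
\varphi(Re_1)=e^{-|n_\eps|}\mathring\varphi(Re_1)+D,\qquad D=\E\,\frac{n_\eps(Re_1-Y)}{1+N},
\end{equation}
and $|n_\eps|\le C_\eps z\to0$.

\emph{Step 1: the long jump.} We show that
\begin{equation}\label{eq:D}
D\sqrt{\det(2\pi H)}\sim\sqrt{2\pi}\,z/e.
\end{equation}
Let $v=\sqrt{R+V}\,u'$. By \eqref{eq:trans} with $L=R$,
$$
\Psi(0,u')+R|u'|^2\ge c\min\{|v|^2,|v|\};
$$
for $|u'|^2\ge1/R$ we used $V/R+R|u'|^2\ge2\sqrt V|u'|$. Also $\int|w|^4n(dy)\le CaR^2=o((R+V)^2)$. Apply Lyapunov's theorem and Fourier inversion to $Y'+\sqrt R\,Z$, where $Z$ is an independent standard normal vector. This gives
\begin{equation}\label{eq:lclt}
\E\gamma_R(Y')\sim\det(2\pi H')^{-1/2}.
\end{equation}

Write $(Y,N)$ as a sum of two independent, identically distributed pairs $(Y^i,N^i)$, $i=1,2$. The same Fourier bound gives $\sup_w\E\gamma_R((Y^i)'-w)\le C(R+V)^{-(d-1)/2}$. Let $\chi(w)=R^{-(d-1)/2}e^{-c|w|/(2\sqrt R)}$, with $c$ from Lemma \ref{lem:levy}(d). Since $\chi\le C\chi*\gamma_R$,
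\begin{equation}\label{eq:conc}
\sup_w\E\chi\big((Y^i)'-w\big)\le C(R+V)^{-(d-1)/2}.
\end{equation}
Let $\mathcal G=\{N=0,\ |Y_1|\le2a^{1/4}R\}$. By Lemma \ref{lem:levy}(d), the quantity
$$
\left|\frac{n_\eps(Re_1-Y)}{1+N}-\frac z{eR}\gamma_R(Y')\right|
$$
is always at most $C_\eps zR^{-1}\chi(Y')$, and on $\mathcal G$ it is at most $o(1)\,zR^{-1}\chi(Y')$. Outside $\mathcal G$, one of the two pairs satisfies $N^i\ge1$ or $|Y^i_1|>a^{1/4}R$. This has probability at most $C_\eps z+C\sqrt a\to0$. Applying \eqref{eq:conc} to the other pair, we get
$$
\E[\chi(Y');\mathcal G^c]=o\big((R+V)^{-(d-1)/2}\big).
$$
Also $\E\chi(Y')\le C(R+V)^{-(d-1)/2}$. Together with \eqref{eq:lclt}, this proves \eqref{eq:D}.

\emph{Step 2: a bound for the truncated part.} For $\omega\in\mathbb C^d$ we have $\E e^{\omega\cdot\mathring Y}=e^{\Omega(\omega)}$, where
$$
\Omega(\omega)=t\,\omega\cdot A\omega+\int_{h\le\eps R}(e^{\omega\cdot y}-1-\omega\cdot y)\,n(dy)-\int\omega\cdot y\;n_\eps(dy).
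$$
For $\eta$ and $\Psi$ as in Lemma \ref{lem:fourier}(ii),
\begin{equation}\label{eq:inv}
\mathring\varphi(Re_1)=(2\pi)^{-d}\int e^{\Omega(\eta+iu)-(\eta_1+iu_1)R}\,du,\qquad \Re\Omega(\eta+iu)=\Omega(\eta)-\Psi(u).
\end{equation}
By \eqref{eq:dom} with $L=c_0\eps R$,
$$
\int e^{-\Psi}\le C_\eps a^{-d/(2\vartheta)}(\det\Sigma)^{-1/2}+Ce^{-ct}.
$$
By \eqref{eq:scales}, $\det\Sigma\ge ca^d\det H$ and $a\ge cz$. By \eqref{eq:zR}, $\det H$ is bounded by a power of $t/z$. So there is $k=k(d,\rho)\ge0$ such that
\begin{equation}\label{eq:sup}
\int e^{-\Psi}\le C_\eps z^{-k}(\det H)^{-1/2}.
\end{equation}

Let $\lambda=(2k+4)\log(1/z)$, which is $O(\log R)$ by \eqref{eq:zR}. Take $\eta=\lambda e_1/R$, and split the first integral in $\Omega(\eta)$ at $h=R/\lambda$. By Lemma \ref{lem:levy}(c) and Potter's bounds, $n(h>R/\lambda)\le Cz\lambda^{\rho+1}$. Hence
$$
\Omega(\eta)\le C_1a\lambda^2+C_\eps z\lambda^{\rho+3}e^{\eps\lambda},
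$$
with $C_1\ge1$ independent of $\eps$. We require $(2k+4)\eps<1$, so that the last term tends to $0$.

Passing to subsequences, we may assume that the inequality $2C_1a\lambda\le1$ either always holds or always fails. Suppose it holds. Then \eqref{eq:inv} and \eqref{eq:sup} give
$$
\mathring\varphi(Re_1)\sqrt{\det H}\le C_\eps e^{-\lambda/2}z^{-k}=C_\eps z^2.
$$
Also $1/a\ge8\log(1/z)$, so $a^{-1/2}e^{-1/(2a)}\le Cz^2$. The lemma then follows from \eqref{eq:split} and \eqref{eq:D}. This settles $\rho<2$, where $a\asymp z$.

\emph{Step 3: moderate deviations.} It remains to treat the case
$$
\rho\ge2,\qquad 1/a\le k_1\log(1/z),\qquad k_1=2C_1(2k+4).
$$
Now $1/a=O(\log R)$, the functions $M_1$ and $M_{3/2}$ are bounded, and $M_2$ is slowly varying. Hence $V\asymp t=R^{2-o(1)}$.

Take $\eta=R\Sigma^{-1}e_1$, so that $\eta_1R=\eta\cdot\Sigma\eta=1/a$. Fix $v\in\Rd$, and put $u=\Sigma^{-1/2}v$ and $\omega=\eta+iu$. Then
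$$
|\omega_1|\le\frac{C_v}{aR},\qquad |\omega'|\le\frac{C_v}{\sqrt{at}}=R^{-1+o(1)}.
$$
In particular, $\eta$ is admissible in \eqref{eq:inv}. On $\{h\le\eps R\}$ we have $\eta\cdot y\le\eps/a+1+R|\eta'|^2|w|^2/h$, and $R|\eta'|^2\to0$. Taylor's formula and Lemma \ref{lem:levy}(c),(d) give
$$
\big|\Omega(\omega)-\tfrac12\omega\cdot\Sigma\omega\big|\le C_ve^{\eps/a}a^{-3}\big(tM_3(R)R^{-3}+t^{-1/2}\big)+C_{v,\eps}\,a^{-2}z.
$$
The bracket is at most $C(z+R^{-1/2})$; to see this, consider $\rho<3$ and $\rho\ge3$ separately. By \eqref{eq:zR}, it is at most $Cz^{1/(2\rho+2)}$. Also $e^{\eps/a}\le z^{-\eps k_1}$. We require $\eps k_1<1/(2\rho+2)$, and then the error tends to $0$. Thus the exponent in \eqref{eq:inv} equals
$$
-\frac1{2a}-\frac{|v|^2}2+o(1).
$$

To dominate the integrand, use \eqref{eq:dom} with $L=\sqrt a\,R$. By Potter's bounds and the inequality $z\le e^{-1/(k_1a)}$,
$$
t\big(M_2(R)-M_2(L)\big)\le CzR^2a^{-\rho}=o(aR^2).
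$$
So $M_2(L)\sim M_2(R)$, $a_L\asymp1$ and $|u|_L\asymp|v|$. The frequencies $|u|>1$ are negligible because $t=R^{2-o(1)}$. Dominated convergence gives
$$
\mathring\varphi(Re_1)\sim e^{-1/(2a)}\det(2\pi\Sigma)^{-1/2}.
$$
Since $\Sigma\ge ctI$, relation \eqref{eq:det} applies. We conclude by \eqref{eq:split} and \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
It suffices to consider sequences along which $a$ and $z$ converge in $[0,\infty]$. Let $\rho\ge2$. If $a\to0$, use Lemma \ref{lem:jump}. Otherwise use Lemma \ref{lem:gauss}, noting that $ze^{-a}\to0$ in that case.

Let $\rho<2$, so that $a\asymp z$ and $\cA=\cA(z)$. The three lemmas give the result once we know that
\begin{equation}\label{eq:Alim}
\cA(z)\to1\quad(z\to\infty),\qquad \cA(z)\sim\sqrt{2\pi}\,z/e\quad(z\to0).
\end{equation}
This follows from the lemmas themselves. By \eqref{eq:foc}, every pair $(t,\xi)$ with $0<h^*(\xi)<1$ arises from some $x$. Let $z_j\to\infty$ or $z_j\to0$. Fix $\theta$, and for each $R$ choose $t$ so that $z=z_j$. By Lemma \ref{lem:stable}, we can take $R=R_j\ge j$ so large that $t\ge2t_0$ and $|\Pi/\cA(z_j)-1|\le1/j$. Applying Lemma \ref{lem:gauss} or Lemma \ref{lem:jump} to this sequence gives \eqref{eq:Alim}.
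\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
If $h^*(\eta)<1$, then $(\eta-\xi)\cdot(x-t\nabla\Lambda(\xi))\le1$ by \eqref{eq:foc}. Convexity therefore gives
$$
0\le t\Lambda^*(x/t)-\big(\xi\cdot x-t\Lambda(\xi)\big)\le1.
$$
For large $t+|x|$, the corollary follows from Theorem \ref{thm:exp}, \eqref{eq:scales} and \eqref{eq:Alim}.

On a compact set of pairs $(t,x)$, the number $R$ is bounded, because $x_1\ge R+t\partial_1\Lambda(0)$ when $\xi\neq0$. So the right side of the estimate is bounded above and away from zero. The same is true of $p_t(x)$. It is jointly continuous, and it is positive by \eqref{eq:series}, since $\nu_\ell^{*2}>0$ everywhere.
\end{proof}

\section{Discussion of specific classes of semigroups}\label{sec:examples}

Throughout this section \textbf{(A)} holds.

\subsection{Semigroups with log-convex profiles}\label{sec:logconvex}

Let \textbf{(B)} hold with any gauge and with $f=e^{-\phi}$, where $\phi$ is concave and differentiable for large arguments. We argue as in Pitman's criterion \cite{Pi}. If $s=h(y)\le h(x-y)$ and $s$ is large, then $\phi(h(x))\le\phi(h(x-y))+s\phi'(s)$. Hence, for large $r$,
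\begin{equation}\label{eq:pitman}
K(r)\le C\int_r^\infty s^{d-1}e^{s\phi'(s)-\phi(s)}\,ds.
\end{equation}
So \eqref{eq:main} holds whenever
$$
\liminf_{s\to\infty}\frac{\phi(s)-s\phi'(s)}{\log s}>d+2.
$$
This covers all profiles listed in Remark 1(a). If $\nu(y)\sim|y|^{-d-\alpha}$, then Proposition \ref{prop:converse} with $\zeta=0$ shows that \eqref{eq:main} holds with some $\ell=o(\sqrt t)$ if and only if $\alpha>2$.

\subsection{Stretched-exponential L\'evy measures}

We now evaluate \eqref{eq:main} for the type of decay considered in \cite[Section 6.3]{KS}. For random walks on the line, the threshold and the form of the answer are due to Nagaev \cite{Na}; see \cite{EJU} for a local version.

\begin{theorem}\label{thm:weibull}
Let $\nu(y)\sim g(y/|y|)\,|y|^{-\delta}e^{-|y|^\beta}$ as $|y|\to\infty$, where $0<\beta<1$, $\delta\ge0$, and $g$ is positive and continuous. Suppose that $P_1$ has mean $0$ and covariance $\sigma^2I$. With $h=|\cdot|$ and $\ell=(\log t)^{2/\beta}$, put
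$$
J(w)=\sup_{\xi}\big(\xi\cdot w-t\Lambda_\ell(\xi)\big).
$$
Let $y_*$ minimize $|y|^\beta+J(x-y)$ on the set $\{|y|^{2-\beta}\ge(1-\beta)\sigma^2t\}$, and let $\tau=\sigma^2t|y_*|^{\beta-2}$. Then, as $t\to\infty$, uniformly in $x\in\Rd$,
\begin{equation}\label{eq:weibull}
p_t(x)\sim\frac{e^{-J(x)}}{(2\pi\sigma^2t)^{d/2}}+\frac{t\,\nu(y_*)\,e^{-J(x-y_*)}}{\sqrt{\big(1-\beta(1-\beta)\tau\big)(1+\beta\tau)^{d-1}}}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:pitman}, $K(r)\le Ce^{-cr^\beta}$ for large $r$, so \eqref{eq:main} holds with this $\ell$. Let $R_t=(\sigma^2t)^{1/(2-\beta)}$. Then $\sqrt t=o(R_t)$ and $R_t=o(t/\ell^2)$.

We have $\nabla\Lambda_\ell(0)=o(t^{-2})$, and $\nabla^2\Lambda_\ell(\xi)\to\sigma^2I$ uniformly for $|\xi|\le\ell^{-2}$. Hence $J(0)=o(1)$ and $\nabla J(0)=o(1/t)$. For each fixed $M$, uniformly in $|w|\le MR_t$,
$$
\sigma^2t\,\nabla^2J(w)\to I,\qquad S_t(w)\sim(2\pi\sigma^2t)^{-d/2}e^{-J(w)}.
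$$
Everywhere, $J\ge0$ and $S_t\le Ct^{-d/2}e^{-J}$. By convexity, $J(w)\ge\frac13R_t^{\beta-1}|w|$ for $|w|\ge R_t$. Put $E(y)=|y|^\beta+J(x-y)$. We may assume that $|x|/R_t\to s\in[0,\infty]$.

\emph{The case $s=\infty$.} Write $w=x-y$. For $|w|\ge R_t$, the inequality $|y|^\beta\ge|x|^\beta-|x|^{\beta-1}|w|$ gives $E(y)\ge|x|^\beta+\frac14|w|^\beta$. Also $|y|^{-\delta}\le|x|^{-\delta}(1+|w|)^\delta$ for $|y|\ge1$. So this region contributes $o(t\nu(x))$ to $t\nu_\ell*S_t(x)$. Since $J(x)\ge2|x|^\beta$, both $S_t(x)$ and the first term of \eqref{eq:weibull} are $o(t\nu(x))$ as well.

On $|w|\le R_t$ we have $\sigma^2t\nabla^2E\to I$. Moreover $t\nabla E(x)=o(R_t)$ and $E(x)=|x|^\beta+o(1)$. Hence $y_*=x+o(R_t)$ and $\tau\to0$. Laplace's method gives the second term of \eqref{eq:weibull}, and this term is at least $ct\nu(x)$.

\emph{The case $s<\infty$.} We may assume that $x/R_t\to s\theta$ with $|\theta|=1$. For small $\eps$ and $|y|\le\eps R_t$,
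$$
J(x-y)\ge J(x)-C_sR_t^{\beta-1}|y|\ge J(x)-\tfrac12|y|^\beta.
$$
So this region contributes at most $CS_t(x)\,t\int_{|y|>\ell}e^{-|y|^\beta/2}dy=o(S_t(x))$.

Next, $E(y)\ge|y|^\beta$, and locally uniformly in $u$,
$$
R_t^{-\beta}E(R_tu)\to e_s(u):=|u|^\beta+\tfrac12|s\theta-u|^2.
$$
Let $s_c=\min_{r>0}(r^{\beta-1}+r/2)$. The minimum is attained at $r_c=(2-2\beta)^{1/(2-\beta)}$. If $s<s_c$, then $e_s(u)>e_s(0)$ for all $u\ne0$. In that case the integral over $|y|>\eps R_t$ and the second term of \eqref{eq:weibull} are both $o(S_t(x))$.

Let $s\ge s_c$. On each sphere centred at $0$, the function $e_s$ is smallest in the direction $\theta$. The function $r\mapsto e_s(r\theta)$ increases near $0$, and it is first concave and then strictly convex. Its only positive local minimum $r_s$ is the larger root of $r+\beta r^{\beta-1}=s$. We have $r_s\ge r_c$ and $e_s(r_s\theta)\le e_s(0)$. So for small $\eps$, the point $r_s\theta$ is the unique minimizer of $e_s$ on $\{|u|\ge\eps\}$. Since $r_s^{2-\beta}>1-\beta$, the point $y_*$ is an interior minimizer, and $y_*/R_t\to r_s\theta$.

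Near $r_s\theta$ we have $\sigma^2t\nabla^2E(R_tu)\to\nabla^2e_s(u)$ uniformly. The eigenvalues of $\nabla^2e_s(r_s\theta)$ are $1-\beta(1-\beta)r_s^{\beta-2}>0$ and, with multiplicity $d-1$, $1+\beta r_s^{\beta-2}$. Laplace's method again gives the second term of \eqref{eq:weibull}.
\end{proof}

The proof shows that the transition is discontinuous. It takes place at $|x|\sim s_cR_t$, and the long jump appears at once with the fraction $r_c/s_c=(2-2\beta)/(2-\beta)$ of the total displacement.

\subsection{Relativistic and tempered stable semigroups}\label{sec:tempered}

The operator $m-(m^{2/\alpha}-\Delta)^{\alpha/2}$ satisfies \textbf{(C)} with $h(y)=m^{1/\alpha}|y|$ and $\rho=\alpha/2$; see the formula for its L\'evy density in \cite[Section 6.2]{KS}. The tempered stable density $g(y/|y|)|y|^{-d-\alpha}e^{-m|y|}$, with $g$ positive and continuous, satisfies \textbf{(C)} with $\rho=\alpha+\frac{d-1}2$. In both cases \textbf{(A)} holds for every $t_0>0$. We close with three consequences of \textbf{(C)}.

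\emph{The range of Theorem \ref{thm:main}.} Let $\zeta=\nabla h(\theta)$. Letting $R\to\infty$ in Lemma \ref{lem:levy}(b),(c) gives, uniformly in $\theta$,
$$
\int_{h>r}e^{\zeta\cdot y}\,\nu(dy)\asymp q(r),\qquad r\ge r_0.
$$
In \eqref{eq:K} we may restrict, by symmetry, to $h(x-y)\ge h(x)/2$. There the inequality $h(x-y)\ge h(x)-\nabla h(x)\cdot y$ gives $f(h(x-y))\le Cf(h(x))e^{\nabla h(x)\cdot y}$. So $K(r)\le Cq(r)$ for $r\ge r_0$. By Theorem \ref{thm:main} and Proposition \ref{prop:converse}, formula \eqref{eq:main} holds with some $\ell=o(\sqrt t)$ if and only if $r^2q(r)\to0$.

\emph{Bounded times.} We use the coordinates of Section \ref{sec:exp}. By Lemma \ref{lem:levy}(c),
$$
\nabla\Lambda(\xi)=\big(O(M_1(R)),\,O(M_{1/2}(R))\big)=\big(o(R),\,o(\sqrt R)\big),\qquad R\to\infty,
$$
and $\Lambda$ is continuous on $\{h^*\le1\}$. Let $t\ge2t_0$ be bounded and $|x|\to\infty$. Then \eqref{eq:foc} gives $R\sim h(x)$ and $\xi\cdot x=h(x)-1+o(1)$. Moreover $\det H\sim R^{d+1}$ and $\cA\sim\sqrt{2\pi}z/e$. Theorem \ref{thm:exp} becomes
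$$
p_t(x)\sim t\,\nu(x)\,e^{t\Lambda(\nabla h(x))}.
$$
This is \eqref{eq:KS}, now with a rate of decay that may depend on the direction.

\emph{Estimates in closed form.} Let $q(s)=s^{-\rho}$ with $0<\rho<1$, as in the relativistic case. Integrate the bounds on $\nabla^2\Lambda$ from Lemma \ref{lem:fourier} along the segment $[0,\xi]$, and use \eqref{eq:foc}. This gives $t+|x|\asymp R+tR^{1-\rho}$. If $t\le|x|^\rho$, it follows that $R\asymp|x|$. If $t\ge|x|^\rho$, it follows that $z\ge c$ and $R^{1-\rho}\asymp1+|x|/t$. So for all $t\ge2t_0$ and $x\in\Rd$, Corollary \ref{cor:exp} reads
$$
p_t(x)\asymp e^{-t\Lambda^*(x/t)}\times
\begin{cases}
t\,|x|^{-\rho-(d+1)/2}, & t\le|x|^\rho,\\[2pt]
(t+|x|)^{-d/2}\,(1+|x|/t)^{-1/(2-2\rho)}, & t\ge|x|^\rho.
\end{cases}
$$

\end{document}
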